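\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\contr}{\mathrm{contr}}
\newcommand{\life}{\mathrm{life}}
\newcommand{\MIS}{\texttt{MIS}}

\title{Sliding Windows for Weighted $k$-Set Packing:\\
A Short Proof of Neuwohner's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted $k$-Set Packing problem, one is given positively weighted sets
with at most $k$ elements each and looks for pairwise disjoint ones of largest
total weight. Berman's local search on squared weights approximates the optimum
within $\frac{k+1}{2}+\epsilon$. Neuwohner was the first to push the coefficient
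of $k$ below $\frac12$. Using an algorithm for unit weights as a subroutine, she
obtained the ratio $\min\{0.5(k+1)-0.0002,\ 0.4986(k+1)+0.0208\}$ for every
$k\geq 4$.

We give a short proof of her theorem, with the slightly better ratio
$0.4983(k+1)+0.0062$ and for every $k\geq 3$. The analysis adds up three counting
bounds and compares their sum to the optimum through one elementary inequality.
The only result we import is the $(\frac{k+1}{3}+\epsilon)$-approximation for
unit weights, on which the original proof relies as well.
\end{abstract}

\section{Introduction}

An instance of the \emph{weighted $k$-Set Packing problem} is a finite family
$\mathcal S$ of sets of size at most $k$ with weights
$w:\mathcal S\to\mathbb Q_{>0}$. A solution is a subfamily of pairwise disjoint
sets, and its total weight is to be maximized. The problem is \emph{unweighted}
if $w\equiv 1$. As usual, $k$ is a constant in all statements on running times.
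Matching algorithms solve the case $k\leq 2$~\cite{Edmonds}, whereas $k=3$ is
$NP$-hard even without weights~\cite{Karp}.

Much of the progress on the problem has come from local search. For unit
weights, Cygan~\cite{Cygan} and F\"urer and Yu~\cite{FurerYu} reach the ratio
$\frac{k+1}{3}+\epsilon$. For general weights, Berman~\cite{Berman} obtained
$\frac{k+1}{2}+\epsilon$ by letting the squared weights guide the search.
Neuwohner improved this bound~\cite{NeuwohnerSTACS,NeuwohnerLimits} and showed
that exchanges of logarithmic size, guided by any fixed power of the weights,
cannot beat $\frac k2$~\cite{NeuwohnerLimits}. She then crossed this barrier by
running the unweighted algorithm on sub-instances to find large exchanges.

\begin{theorem}[Neuwohner~\cite{Neuwohner}]\label{thm:neuwohner}
For each $k\geq 4$, weighted $k$-Set Packing can be approximated in polynomial
time within $\min\{0.5(k+1)-0.0002,\ 0.4986(k+1)+0.0208\}$.
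\end{theorem}

Better ratios have since been found at both ends of the range of $k$. Thiery and
Ward~\cite{ThieryWard} gain between $0.214$ and $\frac13$ over $\frac{k+1}{2}$,
and for $k=3$ there are further improvements~\cite{TongXu,WangYuYu}. For large
$k$, Singer and Thiery~\cite{SingerThiery26} obtain $0.4621k+O(\sqrt k)$, and
Taziki and Zenklusen~\cite{TazikiZenklusen} obtain about $0.4226k+O(\log k)$ by
random weight buckets followed by the rounding of a configuration LP. Two very
recent preprints bring the leading coefficient down to
$\frac14$~\cite{HuEtAl,Settling}. As stated, none of these results covers
Theorem~\ref{thm:neuwohner} for all $k$. To recover it from them, one has to
combine an analysis for small $k$ with a different one for large $k$, and to
make the lower-order terms of the latter explicit.

The purpose of this paper is a single short argument that works for every $k$.

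\begin{theorem}\label{thm:main}
For each $k\geq 3$, weighted $k$-Set Packing can be approximated in polynomial
time within $0.4983(k+1)+0.0062$.
\end{theorem}

Theorem~\ref{thm:main} implies Theorem~\ref{thm:neuwohner}. Our ratio is clearly
below the second term of the minimum, and it is below $0.5(k+1)$ by
$0.0017(k+1)-0.0062\geq 0.0006$.

We keep the central idea of~\cite{Neuwohner}, which is to call the unweighted
algorithm from within Berman's local search, but we choose the sub-instances
differently. We treat all sets of the current solution whose weights lie in some
interval as already removed. We then pass to the unweighted algorithm those sets
whose insertion would now gain at least a given amount. Sliding the interval
over all scales produces one new inequality, which we add to the two behind
Berman's bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conflict graphs and the unweighted problem}

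The \emph{conflict graph} $G$ of an instance has vertex set $V=\mathcal S$, and
two vertices are adjacent if the sets intersect. Solutions are the independent
sets of $G$. For $X,A\subseteq V$, we write $w^2(X):=\sum_{v\in X}w(v)^2$, and
$N(X,A)$ denotes the set of vertices of $A$ that lie in $X$ or have a neighbor
in $X$. We abbreviate $N(u,A):=N(\{u\},A)$. A set of size at most $k$ meets at
most $k$ pairwise disjoint sets, so
\begin{equation}\label{eq:claw}
|N(v,I)|\leq k\qquad\text{for every $v\in V$ and every independent set $I$.}
\end{equation}

\begin{theorem}[\cite{Cygan,FurerYu}]\label{thm:unweighted}
For all fixed $k\geq 3$ and $\epsilon>0$, unweighted $k$-Set Packing has a
polynomial time $(\frac{k+1}{3}+\epsilon)$-approximation algorithm.
\end{theorem}

Throughout, \MIS{} is a polynomial time $\rho$-approximation algorithm for
unweighted $k$-Set Packing. Given $U\subseteq V$, it returns an independent set
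$\MIS(U)\subseteq U$ with at least $|I|/\rho$ vertices, for every independent
set $I\subseteq U$.

\subsection{Local improvements and Berman's bounds}

\begin{definition}[local improvement, gain]
Let $A$ be independent. An independent set $X$ is a \emph{local improvement} of
$A$ if $w^2(X)>w^2(N(X,A))$. The \emph{gain} of $u\in V$ relative to
$B\subseteq A$ is
\[g_B(u):=w(u)^2-w^2(N(u,A)\setminus B).\]
\end{definition}

Each vertex of $N(X,A)$ belongs to $B$ or to $N(u,A)\setminus B$ for some
$u\in X$. Hence, if an independent set $X$ is not a local improvement, then
$w^2(X)\leq w^2(B)+\sum_{u\in X}w^2(N(u,A)\setminus B)$, that is,
\begin{equation}\label{eq:gain}
\sum_{u\in X}g_B(u)\leq w^2(B)\qquad\text{for every }B\subseteq A.
\end{equation}

Suppose that $A$ has no local improvement with at most $k$ vertices. Then
$N(u,A)\neq\emptyset$ for all $u\in V$, since otherwise $\{u\}$ would be one. Fix
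a heaviest vertex $n(u)\in N(u,A)$ and define the \emph{contribution} of $u$,
as in~\cite{Neuwohner}, by
\[\contr(u):=\frac{\max\{0,\ g_{\{n(u)\}}(u)\}}{w(n(u))}.\]

\begin{lemma}[Berman~\cite{Berman}]\label{lem:berman}
If $A$ has no local improvement with at most $k$ vertices, then every
independent set $A^*$ satisfies
\[\sum_{u\in A^*}w(N(u,A))\leq k\cdot w(A)\qquad\text{and}\qquad
\sum_{u\in A^*}\contr(u)\leq w(A).\]
\end{lemma}

\begin{proof}
By~\eqref{eq:claw}, the first sum counts each $v\in A$ at most $k$ times. For the
second, fix $v\in A$ and let $X:=\{u\in A^*: n(u)=v,\ \contr(u)>0\}$. We have
$|X|\leq k$ by~\eqref{eq:claw}, so~\eqref{eq:gain} applies with $B=\{v\}$ and
gives $\sum_{u\in X}\contr(u)\leq w(v)$. Now sum over $v\in A$.
\end{proof}

\section{Outline of the proof and its relation to earlier work}

Berman's ratio $\frac{k+1}{2}$ follows from Lemma~\ref{lem:berman} and the
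inequality
\begin{equation}\label{eq:bermanpointwise}
w(N(u,A))+\contr(u)\geq 2w(u).
\end{equation}
Equality holds only if $u$ has one or two neighbors in $A$, each of weight
$w(u)$. We add a third term that is large on such vertices. Let $W_t$ consist of
the vertices of $A$ with weight in $[t,\frac54t]$, and call $u$ \emph{alive} at
time $t$ if its gain relative to $W_t$ is at least $t^2$. At any time, only few
vertices of an optimum solution can be alive, or \MIS{} would find a local
improvement. Integrating over $t$ bounds their total lifetime by
$\frac\rho4w(A)$.

A vertex for which~\eqref{eq:bermanpointwise} is tight has lifetime
$\frac15w(u)$. Adding a quarter of the lifetime to the left side
of~\eqref{eq:bermanpointwise} therefore raises the factor $2$ by one part in
$40$. It raises the budget $k+1$ by $\frac{\rho}{16}$, which is only about one
part in $48$. This difference is our improvement. What remains is to check that
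the other vertices do essentially no worse.

Several ingredients have precedents. Besides the use of \MIS{}, integration over
a weight threshold occurs in~\cite{Neuwohner}. Averaging over shifted weight
classes is the basis of~\cite{SingerThiery25,SingerThiery26,TazikiZenklusen}. The
\emph{surplus} of~\cite{TazikiZenklusen} is the analogue for unsquared weights of
the gain relative to $\{n(u)\}$, and gains are treated as a packing problem
in~\cite{TongXu}. The quantity $D$ in Section~\ref{sec:long} is one of the slack
terms in the presentation of Berman's proof by Thiery and
Ward~\cite{ThieryWard}. What we add is the selection of sub-instances by the gain
relative to a window, together with Lemmas~\ref{lem:total}--\ref{lem:pointwise}.
They replace the circular improvements of~\cite{Neuwohner}, its classification
of neighbors into helpful, special and supporting ones with the accompanying
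case analysis, its two threshold sweeps, and its $k$-dependent constants.

Section~\ref{sec:algo} describes the algorithm and Section~\ref{sec:analysis}
analyzes it. Appendix~\ref{app:relation}, which is not needed for
Theorem~\ref{thm:main}, derives the second result of~\cite{Neuwohner} by the same
method.

\section{The algorithm}\label{sec:algo}

\begin{definition}[window]
A \emph{window} of $A$ is a possibly empty set of the form
$\{v\in A: w(v)\in J\}$, where $J$ is an interval. For a window $B$ and
$\theta\in\mathbb R$, let $V_{B,\theta}:=\{u\in V: g_B(u)\geq\theta\}$.
\end{definition}

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetArgSty{textrm}
\KwIn{an instance of weighted $k$-Set Packing with conflict graph $G$}
\KwOut{an independent set $A$ of $G$}
$A\gets\emptyset$\;
\While{true}{
  $\mathcal X\gets$ the family of all independent sets with at most $k$ vertices\;
  \ForEach{window $B$ of $A$ and $\theta\in\{g_B(v):v\in V\}$}{
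    add $\MIS(V_{B,\theta})$ to $\mathcal X$\;
  }
  \eIf{some $X\in\mathcal X$ is a local improvement of $A$}{
    $A\gets(A\setminus N(X,A))\cup X$\;
  }{
    \Return $A$\;
  }
}
\caption{Local search with windows}\label{alg:main}
\end{algorithm}

Each update in Algorithm~\ref{alg:main} keeps $A$ independent and increases
$w^2(A)$, so the algorithm terminates with a feasible solution. A non-empty
window is determined by its smallest and its largest weight. Thus one iteration
makes $O(|V|^3)$ calls to \MIS{} and takes polynomial time. The number of
iterations is controlled by the usual rounding~\cite{ChandraHalldorsson,Berman}.

\begin{lemma}\label{lem:rounding}
If Algorithm~\ref{alg:main} has approximation ratio $r$, then for each fixed
integer $M\geq 2$ there is a polynomial time algorithm with ratio $r/(1-1/M)$.
\end{lemma}

\begin{proof}
Scale $w$ so that the largest weight is $M|V|$. Run Algorithm~\ref{alg:main} with
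the weights $w':=\lfloor w\rfloor$ on the vertices with $w'>0$. The integer
$(w')^2(A)$ grows with each update and never exceeds $M^2|V|^3$, which bounds the
number of updates. An optimum $A^*$ for $w$ has $w(A^*)\geq M|V|$. Hence the
output satisfies
$r\,w(A)\geq r\,w'(A)\geq w'(A^*)\geq w(A^*)-|V|\geq(1-1/M)\,w(A^*)$.
\end{proof}

\section{Analysis of the approximation ratio}\label{sec:analysis}

Let $A$ be the output of Algorithm~\ref{alg:main} and let $A^*$ be an optimum
solution. We prove the following bound, from which Theorem~\ref{thm:main}
follows by inserting the value of $\rho$.

\begin{theorem}\label{thm:technical}
$2.049\cdot w(A^*)\leq\left(k+\frac{81}{80}+\frac{\rho}{16}\right)\cdot w(A)$.
\end{theorem}

\begin{definition}[lifetime]
For $t>0$, let $W_t:=\{v\in A: t\leq w(v)\leq\frac54t\}$. A vertex $u$ is
\emph{alive} at time $t$ if $g_{W_t}(u)\geq t^2$. These times form a finite union
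of intervals within $(0,w(u)]$, and $\life(u)$ denotes its total length.
\end{definition}

\subsection{The total lifetime is small}

\begin{lemma}\label{lem:total}
Every window $B$ and every $\theta>0$ satisfy
\begin{equation}\label{eq:window}
|A^*\cap V_{B,\theta}|\leq\rho\cdot w^2(B)/\theta.
\end{equation}
Consequently, $\sum_{u\in A^*}\life(u)\leq\frac\rho4\cdot w(A)$.
\end{lemma}

\begin{proof}
We may assume $V_{B,\theta}\neq\emptyset$. Raising $\theta$ to the smallest gain
in this set does not change the set. So the last iteration computed
$X=\MIS(V_{B,\theta})$, and $X$ was not a local improvement.
By~\eqref{eq:gain}, $\theta|X|\leq w^2(B)$. Together with
$|A^*\cap V_{B,\theta}|\leq\rho|X|$, this gives~\eqref{eq:window}.

Now take $B=W_t$ and $\theta=t^2$, and integrate. As $v\in A$ lies in $W_t$
exactly for $t\in[\frac45w(v),w(v)]$,
\[
\sum_{u\in A^*}\life(u)=\int_0^\infty|A^*\cap V_{W_t,t^2}|\,dt
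\leq\rho\sum_{v\in A}\int_{\frac45w(v)}^{w(v)}\frac{w(v)^2}{t^2}\,dt
=\frac\rho4\cdot w(A).\qedhere
\]
\end{proof}

\subsection{Nearly tight vertices live long}\label{sec:long}

Fix $u\in A^*$. The quantities $w(u)$, $w(N(u,A))$, $\contr(u)$ and $\life(u)$
all scale linearly with $w$, so in this subsection we normalize $w(n(u))=1$. Let
$x:=w(u)$, and let $y_1,\dots,y_d\in(0,1]$, with $d\geq0$, be the weights of the
vertices in $N(u,A)\setminus\{n(u)\}$. Put
\[s:=\sum_i y_i,\qquad q:=\sum_i y_i^2,\qquad D:=s-q=\sum_i y_i(1-y_i)\geq 0.\]
Then $w(N(u,A))=1+s$ and $\contr(u)=\max\{0,x^2-q\}$.

\begin{lemma}\label{lem:life}
$\life(u)\geq\min\{x,1\}-2D-\frac45$.
\end{lemma}

\begin{proof}
It suffices to show that $u$ is alive whenever
$\frac45\leq t\leq\min\{x,1\}-2D$. For such $t$ we have $t\leq1\leq\frac54t$, so
the vertices of $N(u,A)\setminus W_t$ are exactly those with weights $y_i<t$.
Each of them satisfies $1-y_i>2D\geq 2y_i(1-y_i)$. This forces $y_i<\frac12$ and
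hence $y_i^2\leq y_i(1-y_i)$. Therefore $w^2(N(u,A)\setminus W_t)\leq D$, and
\[g_{W_t}(u)\geq x^2-D\geq(t+2D)^2-D\geq t^2+(4t-1)D\geq t^2.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:pointwise}
$w(N(u,A))+\frac{81}{80}\,\contr(u)+\frac14\,\life(u)\geq 2.049\cdot w(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:life}, the left side is at least
\[F:=\frac{\min\{x,1\}}{4}+\frac45+\frac{s+q}{2}+\frac{81}{80}\max\{0,x^2-q\}.\]
If $x\geq1$, then $s\geq q$ gives
$F\geq 1.05+x^2\geq2\sqrt{1.05}\cdot x\geq2.049x$.

If $x<1$, then $s\geq\sqrt q$ gives $F\geq\frac x4+f(q)$, where
\[f(z):=\frac45+\frac{\sqrt z+z}{2}+\frac{81}{80}\max\{0,x^2-z\}.\]
The function $f$ is concave on $[0,x^2]$ and increasing on $[x^2,\infty)$, so its
minimum is attained at $0$ or at $x^2$. Since
\[f(0)=\frac95x+\frac{(9x-8)^2}{80}\qquad\text{and}\qquad
f(x^2)=\frac95x+\frac{(1-x)(8-5x)}{10},\]
we obtain $F\geq\frac x4+\frac95x=2.05x$.
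\end{proof}

\subsection{Adding up the three bounds}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Sum Lemma~\ref{lem:pointwise} over $u\in A^*$. By Lemmas~\ref{lem:berman}
and~\ref{lem:total}, the three terms on its left side add up to at most
$k\,w(A)$, $\frac{81}{80}w(A)$ and $\frac{\rho}{16}w(A)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho=\frac{k+1}{3}+0.001$ from Theorem~\ref{thm:unweighted}, so that
$k+\frac{81}{80}+\frac\rho{16}\leq\frac{49}{48}(k+1)+0.0126$.
Theorem~\ref{thm:technical} and Lemma~\ref{lem:rounding} with $M=10^4$ give a
polynomial time algorithm with ratio at most
\[\frac{\frac{49}{48}(k+1)+0.0126}{2.049\cdot0.9999}\leq0.4983(k+1)+0.0062.
\qedhere\]
\end{proof}

\section{Conclusion}

One additional inequality, obtained by sliding a window over the weights, takes
Berman's analysis below $\frac k2$ for large $k$ and below $\frac{k+1}{2}$ for
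all $k\geq3$. The set system enters only through~\eqref{eq:claw} and \MIS{}.
Theorem~\ref{thm:technical} therefore holds for weighted independent sets in
every graph without an induced $K_{1,k+1}$, given a $\rho$-approximation for the
unweighted problem on its induced subgraphs. The constants $\frac54$, $\frac14$
and $\frac{81}{80}$ appear only in the analysis. We chose them to keep the
calculations short and did not optimize them.

\appendix
\section{The relation between the weighted and the unweighted problem}
\label{app:relation}

Neuwohner~\cite{Neuwohner} also proves that for every $\sigma\in(0,1)$ there is a
$\tau\in(0,1)$ such that polynomial time ratios of $1+\tau(k-1)$ for unit weights
and all $k\geq k_0\geq3$ yield polynomial time ratios of $1+\sigma(k-1)$ for
general weights and all $k\geq k_0$. Wider windows give this directly.

\begin{theorem}\label{thm:relation}
Algorithm~\ref{alg:main} has approximation ratio at most $2\sqrt{k\rho}$.
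\end{theorem}

\begin{proof}
Let $c:=\sqrt{k/\rho}$ and $B_t:=\{v\in A:w(v)\leq ct\}$. For
$w(n(u))/c\leq t\leq w(u)$, we have $g_{B_t}(u)=w(u)^2\geq t^2$.
Integrating~\eqref{eq:window} with $B=B_t$ and $\theta=t^2$ gives
\[\sum_{u\in A^*}\Big(w(u)-\frac{w(n(u))}{c}\Big)
\leq\rho\sum_{v\in A}\int_{w(v)/c}^\infty\frac{w(v)^2}{t^2}\,dt=\rho c\cdot w(A).\]
Lemma~\ref{lem:berman} bounds $\sum_{u\in A^*}w(n(u))$ by $k\,w(A)$. Hence
$w(A^*)\leq(\rho c+k/c)\,w(A)=2\sqrt{k\rho}\cdot w(A)$.
\end{proof}

To deduce her statement, recall that there is a constant $C>1$ for which it is
$NP$-hard to approximate unweighted $3$-Set Packing within
$C$~\cite{Chlebik}. Set $\tau:=\sigma^2(C-1)/(6C)$. If $P=NP$, the weighted
problem can be solved exactly in polynomial time. Otherwise,
$\rho=1+\tau(k-1)$ exceeds $C$, and so
$\rho\leq\frac{C}{C-1}\tau(k-1)=\sigma^2(k-1)/6$. As $k\leq\frac32(k-1)$, we get
$2\sqrt{k\rho}\leq\sigma(k-1)$. Lemma~\ref{lem:rounding} with $M=k$ turns this
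into the polynomial time ratio $\sigma k\leq1+\sigma(k-1)$.

\end{document}
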